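\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{add*}{Addendum}
\newtheorem*{lem*}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PSL}{\mathbf{PSL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\prim}{Prim}
\DeclareMathOperator{\dist}{dist}
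\newcommand{\cstar}{\mathrm{C}^*}
\newcommand{\cmax}{\cstar_{\mathrm{max}}}
\newcommand{\cred}{\cstar_{\mathrm{red}}}

\title{Exotic group C*-algebras with prescribed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-zero separable stable C*-algebra is an essential ideal in an exotic C*-algebra of one fixed group without non-abelian free subgroups. One can take the group of piecewise-$\SL_2(\ZZ[1/S])$ homeomorphisms of the line for any non-empty set $S$ of primes, or the finitely presented Lodha--Moore group. The statement is false for empty $S$ and for Thompson's group $F$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Exotic algebras}
Let $\Gamma$ be a countable group. A unitary representation $\pi$ of $\Gamma$ generates a quotient $\cstar(\pi)$ of the maximal C*-algebra $\cmax(\Gamma)$, and the regular representation $\lambda_\Gamma$ generates $\cred(\Gamma)$. A quotient $A$ of $\cmax(\Gamma)$ is \textbf{exotic} if the canonical map onto $\cred(\Gamma)$ factors as $\cmax(\Gamma)\to A\to\cred(\Gamma)$ with neither arrow injective. This note asks how varied the exotic algebras of a single group can be.

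When $\Gamma$ contains a non-abelian free group, the $\ell^p$-completions of Brown and Guentner~\cite{BG} give a continuum of exotic quotients, by work of Okayasu~\cite{Oka} and Wiersma~\cite{Wie}. Bekka and Kalantar~\cite{BK} obtained structural information on another class of examples: for subgroups with a spectral gap property, the quasi-regular algebra has the compact operators as its smallest non-zero ideal.

For groups without free subgroups, our starting point is the work of Gerasimova and Monod~\cite{GM}. Given a set $S$ of primes, let $\Gamma_S$ be the group of homeomorphisms of $\RR$ that are piecewise in $\SL_2(\ZZ[1/S])$, with finitely many pieces. It has no non-abelian free subgroup~\cite{Mon13}. They prove that the quasi-regular representations $\lambda_{\Gamma_S/\Gamma_T}$ with $\varnothing\neq T\subsetneqq S$ are irreducible and define distinct exotic quotients of $\cmax(\Gamma_S)$. This family is uncountable when $S$ is infinite, but it is finite when $S$ is finite and empty when $S$ is a single prime. Its members are distinguished as quotients, which leaves open their isomorphism types as C*-algebras.

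\subsection{Prescribing an ideal}
We show that a single prime suffices to produce every separable C*-algebra. Write $\sK$ for the algebra of compact operators on $\ell^2(\NN)$. Ideals are closed and two-sided, and an ideal is \textbf{essential} if it has non-zero intersection with every non-zero ideal.

\begin{thm*}
Let $S$ be a non-empty set of primes. For every non-zero separable C*-algebra $B$ there is an exotic algebra
\[
\cmax(\Gamma_S) \xrightarrow{\ \not\simeq\ } A_B \xrightarrow{\ \not\simeq\ } \cred(\Gamma_S)
\]
containing $B\otimes\sK$ as an essential ideal. Every representation of $A_B$ that does not vanish on this ideal again generates an exotic algebra of $\Gamma_S$.

For $S=\varnothing$, no such algebra exists even when $B=\CC$.
\end{thm*}

Here is the consequence for irreducible representations. We call a point of the unitary dual $\widehat\Gamma$ or of the primitive dual $\prim(\Gamma)$ exotic if the corresponding quotient of $\cmax(\Gamma)$ is so.

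\begin{cor*}
Let $\Gamma=\Gamma_S$ with $S\neq\varnothing$.
\begin{enumerate}[(i)]
\item There are continuum many irreducible representations of $\Gamma$ whose C*-algebras are exotic and pairwise non-isomorphic as abstract C*-algebras, indeed pairwise not Morita equivalent.
\item For every separable C*-algebra $B$, the spaces $\widehat B$ and $\prim(B)$ are homeomorphic to locally closed sets of exotic points of $\widehat\Gamma$ and of $\prim(\Gamma)$ respectively.
\item Every second countable $T_0$-space is homeomorphic to a set of exotic points of $\prim(\Gamma)$.
\end{enumerate}
\end{cor*}

Neither (ii) nor (iii) can hold for a larger class of spaces, because $\cmax(\Gamma)$ is itself separable.

The proof needs little information about the group. Put $G=\PSL_2(\RR)$. We say that a group $\Gamma$ of piecewise-$G$ homeomorphisms of $\RR$ \textbf{locally contains} a subgroup $\Delta<G$ if, whenever $g\in\Delta$ and $I\se\RR$ is a compact interval with $\infty\notin gI$, some element of $\Gamma$ agrees with $g$ on $I$. We realise Thompson's group $F$, following Thurston, as the group of elements of $\Gamma_\varnothing$ with rational breakpoints.

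\begin{add*}
The first part of the Theorem and the Corollary hold for every countable group of piecewise-$G$ homeomorphisms of $\RR$ which locally contains a dense subgroup of $G$ with entries in a number field. This includes:
\begin{enumerate}[(a)]
\item the group of all piecewise-$\SL_2(R)$ homeomorphisms, for any countable unital ring $R<\RR$ containing an algebraic number outside $\ZZ$;
\item the finitely presented group of Lodha and Moore~\cite{LM}.
\end{enumerate}
The second part of the Theorem holds for every group $\Gamma$ with $F\leq\Gamma\leq\Gamma_\varnothing$.
\end{add*}

The idea is to let $\Gamma$ act on compact intervals equipped with a chart, where charts are defined up to a suitable free group $N<\Delta$. Although $N$ is not a subgroup of $\Gamma$, it is imitated by $\Gamma$ on each interval. The C*-algebra turns out to contain the functions of the endpoints, and with their help these imitations can be glued together. Two spectral gaps then isolate the desired ideal. The first is proved below by ping-pong over a local field, in the manner of Tits~\cite{Tits}. The second is the restricted spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy~\cite{BISG}. The principle that a spectral gap produces an ideal of compact operators is used in~\cite{BK} and, for crossed products, by Exel, Pitts and Zarikian~\cite{EPZ}. The cutting and pasting of projective maps comes from~\cite{Mon13, GM}.

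\section{Proof of the Theorem}
Through the end of Section~\ref{sec:compact}, $\Gamma$ is a countable group of piecewise-$G$ homeomorphisms of $\RR$ which locally contains a dense subgroup $\Delta<G$ with entries in a number field $K<\RR$.

For a group acting on a set $Y$, we denote by $\lambda_Y$ the representation on $\ell^2(Y)$. If all stabilisers are amenable, then $\lambda_Y$ is weakly contained in the regular representation. In that case $Y$ has no invariant mean unless the group is amenable.

Given a non-empty open interval $J\se\RR$, let $\Gamma(J)$ be the group of elements of $\Gamma$ that are trivial outside $J$. We first recall the argument of~\cite{Mon13}.

\begin{lem*}
The group $\Gamma(J)$ is non-amenable.
\end{lem*}

\begin{proof}
The orbit relation of a countable dense subgroup of $G$ on $\PP^1(\RR)$ is non-amenable for Lebesgue measure, by Carri\`ere--Ghys~\cite{CG}; see~\cite{Mon13}. Away from $\infty$, the relation of $\Delta$ is contained in that of $\Gamma$. Hence $\Gamma$ is non-amenable, and so is its second derived subgroup $\Gamma''$. The germs of $\Gamma$ at $\pm\infty$ are affine, so the elements of $\Gamma''$ have compact support. A finitely generated non-amenable subgroup of $\Gamma''$ is therefore supported in a compact interval $I$. By density, some element of $\Delta$ maps $I$ into $J$. Then some element of $\Gamma$ does so too, and it conjugates our subgroup into $\Gamma(J)$.
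\end{proof}

\subsection{Spectral gap}
Given $a_1,\dots,a_4\in G$, we write $\mu=\frac18\sum_i(a_i+a_i\inv)$ in the group ring.

\begin{prop}\label{prop:gap}
There is $r<1$ such that every identity neighbourhood of $G$ contains elliptic elements $a_1,\dots,a_4\in\Delta$ which freely generate a group $N$ and satisfy $\|\lambda_Y(\mu)\|\leq r$. Here $Y=(G/N)\sm\{N\}$ is regarded as a discrete $N$-set.
\end{prop}

\begin{proof}
The elements of finite order in $\SL_2(K)$ have only finitely many traces. By density, $\Delta$ thus contains an elliptic element $b$ of infinite order. Its eigenvalues $\zeta^{\pm1}$ are algebraic and are not roots of unity. By Kronecker's theorem, $K(\zeta)$ embeds in a local field $k$ in which $|\zeta|\neq1$, say $|\zeta|>1$. Thus $b$ has an attracting and a repelling fixed point in $\PP^1(k)$.

Choose $\Delta$-conjugates $b_1,\dots,b_4$ of $b$ whose fixed points form a set $P\se\PP^1(k)$ of eight elements with trivial setwise stabiliser in $\PGL_2(k)$. To see that this is possible, suppose that a given non-trivial permutation of eight distinct points is induced by a projective map. Since three values determine such a map, one of the points is a rational function of the seven others. The tuples to be avoided thus lie in a proper subvariety, and $\Delta$ is Zariski dense in the doubly transitive group $\PGL_2$.

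Take $m_j\to\infty$ such that $b^{m_j}\to1$ in $G$. Put $a_i=b_i^{m_j}$ and $N=\langle a_1,\dots,a_4\rangle$. We shall prove that these elements work for all large $j$, and we mostly omit $j$ from the notation. For each of the eight letters $s=a_i^{\pm1}$, let $x_s\in P$ be its attracting point, which does not depend on $j$. Equip $\PP^1(k)$ with its standard metric. There are radii $\delta_j\to0$ such that the balls $D_s$ of radius $\delta_j$ around $x_s$ satisfy
\[
s\big(\PP^1(k)\sm D_{s\inv}\big)\se D_s .
\]
For large $j$ these balls are disjoint. A reduced word beginning with $t$ and ending with $s$ then maps the complement of $D_{s\inv}$ into $D_t$. In particular $N$ is free on the $a_i$.

Let $Q=NP\se\PP^1(k)$. Sending the end $wsss\cdots$ of the Cayley tree of $N$ to $wx_s$ defines an equivariant map onto $Q$, and it takes ends beginning with $t$ into $D_t$. Hence $Q\se\bigcup_tD_t$. Moreover, any three distinct points of $Q$ can be moved into three distinct balls by an element of $N$: translate the median of three corresponding ends to the identity.

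\smallskip\noindent
\emph{Claim 1. Let $V$ be an identity neighbourhood in $\PGL_2(k)$. For all large $j$, if $g\in\PGL_2(k)$ and $gQ$ meets every $D_s$, then $gN$ meets $V$.}

Otherwise, take counterexamples along a sequence $j\to\infty$ and pick $z_s\in Q$ with $gz_s\in D_s$. After changing $g$ within $gN$, three of the eight points $z_s$ lie in distinct balls. Along a subsequence, each $z_s$ converges to a point of $P$, three of these limits are distinct, and $gz_s\to x_s$. By sharp triple transitivity, $g$ converges to some $g_\infty\in\PGL_2(k)$, and $g_\infty\inv P\se P$. Hence $g_\infty=1$, a contradiction.

\smallskip\noindent
\emph{Claim 2. There is a symmetric identity neighbourhood $V$ in $\PGL_2(k)$ such that $N\cap VsV=\{s\}$ for every letter $s$ and all large $j$.}

Fix distinct points $z_1,z_2\notin P$. Choose $V$ compact, symmetric and so small that the ten sets $Vz$ with $z\in P\cup\{z_1,z_2\}$ are disjoint. Let $n=vsv'\in N$ with $v,v'\in V$. For large $j$ we have $nz_1\in VD_s$, and this set avoids $z_1$ and all $D_t$ with $t\neq s$. Hence $n$ is a reduced word $sn'$. If $n'\neq1$, then $n'z_1$ and $n'z_2$ lie in a common ball $D_t$ with $t\neq s\inv$.

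On any fixed compact set avoiding $x_{s\inv}$, the map $s$ multiplies distances by $\theta_j=|\zeta|^{-2m_j}$, up to a factor bounded above and below independently of $j$. The elements of $V$ are uniformly bi-Lipschitz. The two expressions for $n$ therefore give
\[
c\,\theta_j\leq \dist(nz_1,nz_2)\leq c'\,\theta_j\delta_j
\]
with constants $c,c'>0$. This is impossible for large $j$, which proves the claim.

\smallskip
Suppose now that $\|\lambda_{Y_j}(\mu)\|\to1$ along a subsequence, where $Y_j$ is the set $Y$ for the index $j$. Then there are almost invariant non-negative unit vectors in $\ell^2(Y_j)$. Their squares accumulate at a mean on $\bigsqcup_jY_j$ which vanishes on each $Y_j$ and is invariant under the free group on four letters. Below, ``almost every'' refers to this mean.

Almost every point $y=gN$ has non-amenable stabiliser $N\cap gNg\inv$. The lift of such a stabiliser to $\SL_2(K)$ is absolutely irreducible and thus spans $\mathrm M_2(K)$. Conjugation by $g$ then preserves $\mathrm M_2(K)$, so that $g\in\PGL_2(K)$ by the Skolem--Noether theorem. Thus $Q_y=gQ\se\PP^1(k)$ is defined, equivariantly, for almost every $y$.

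Let $Z$ be the set of those $y$ for which $Q_y$ misses $D_{s\inv}$, and choose a letter $t\neq s^{\pm1}$. For $y\in t^nsZ$ we have $Q_y\se t^nD_s$. The sets $t^nD_s$ with $n\geq0$ are pairwise disjoint, hence so are the sets $t^nsZ$, and $Z$ has mean zero. Therefore $Q_y$ meets all eight balls for almost every $y$.

Take $V$ as in Claim~2. By Claim~1, almost every coset $y$ has a representative $v_y\in V\cap\PGL_2(K)$, and $v_y\neq1$ because $y\neq N$. Since $v_{sy}\inv sv_y$ lies in $N\cap VsV$, we have $v_{sy}=sv_ys\inv$ for almost every $y$. The mean thus pushes forward to a mean on $\bigsqcup_j(\PGL_2(K)\sm\{1\})$ which is invariant under conjugation by the letters. This is absurd, since non-trivial elements of $\PGL_2(K)$ have virtually abelian centralisers.
\end{proof}

Let $X$ be the space of closed arcs in the circle $\PP^1(\RR)$, excluding points and the whole circle. An arc is determined by its ordered pair of endpoints, so $X$ is the quotient of $G$ by the diagonal subgroup. Let $\kappa$ be the quasi-regular representation of $G$ on $L^2(X)$, and fix a unit vector $\xi_0\in L^2(X)$ with compact support.

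The norm of $\mu$ in the regular representation of the free group is less than one, and we enlarge $r<1$ if necessary so that it bounds this norm too. Put $\varepsilon=(1-r)/2$. From now on we fix $N=\langle a_1,\dots,a_4\rangle$ as in Proposition~\ref{prop:gap} with
\begin{equation}\label{eq:near}
\|\kappa(a_i)\xi_0-\xi_0\|<\varepsilon\qquad(1\leq i\leq4).
\end{equation}

\subsection{Charts}
Let $L<G$ be the countable group generated by the projective pieces of the elements of $\Gamma$; it contains $\Delta$. Let $\widetilde\Gamma$ be the group of piecewise-$L$ homeomorphisms of $\PP^1(\RR)$. It contains both $\Gamma$ and $N$. It is countable, since every breakpoint is fixed by a non-trivial element of $L$.

A \textbf{chart} on $I\in X$ is the restriction $\alpha|_I$ of some $\alpha\in\widetilde\Gamma$. The group $N$ acts freely on the charts on $I$ by composition on the left. Let $\Omega$ be the set of pairs $\omega=(I,N\alpha|_I)$, and write $I=I_\omega$. The group $\widetilde\Gamma$ acts on $\Omega$ by
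\[
h\,(I,N\alpha|_I)=(hI,N\alpha h\inv|_{hI}).
\]
Enumerate $\widetilde\Gamma$ as $\alpha_0=1,\alpha_1,\dots$ and represent each $\omega$ by the chart $\alpha_\omega=\alpha_i|_{I_\omega}$ of least possible index $i$. This identifies $\Omega$ with a Borel subset of $X\times\NN$, from which it inherits a measure. We identify $X$ with $X\times\{0\}\se\Omega$. The action on $\Omega$ is non-singular because it covers the non-singular action on $X$ and the fibres are countable. Let $\kappa_\Omega$ be its Koopman representation on $L^2(\Omega)$.

The equation $\alpha_{h\omega}\circ h=c(h,\omega)\circ\alpha_\omega$ on $I_\omega$ defines a cocycle $c\colon\widetilde\Gamma\times\Omega\to N$. Any unitary representation $u$ of $N$ on a Hilbert space $\sH\neq0$ therefore gives a representation $\pi$ of $\widetilde\Gamma$ on $L^2(\Omega)\otimes\sH$, namely
\begin{equation}\label{eq:pi}
\pi(h)=\sum_{n\in N}\kappa_\Omega(h)\,\one_{\{c(h,\cdot)=n\}}\otimes u(n).
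\end{equation}
A bounded Borel function $\varphi$ on $X$ acts on this space as multiplication by $\varphi(I_\omega)$. Both $h\omega$ and $c(h,\omega)$ depend on $h$ only through its restriction to $I_\omega$. Hence
\begin{equation}\label{eq:local}
\pi(h)\varphi=\pi(h')\varphi\quad\text{if $h$ and $h'$ agree on every arc $I$ with $\varphi(I)\neq0$.}
\end{equation}

Let $X'\se X$ be the open set of arcs contained in $\RR$, and put $\Omega'=\Gamma X'\se\Omega$. The representation we want is the restriction $\sigma_u$ of $\pi|_\Gamma$ to $L^2(\Omega')\otimes\sH$.

\subsection{Exoticism}\label{sec:exotic}
Let $J\se\RR$ be a bounded open interval. By the Lemma and Kesten's criterion, some finitely supported symmetric probability measure on $\Gamma(J)$ has norm less than one in the regular representation. Functional calculus then gives $e_J\in\cmax(\Gamma(J))\se\cmax(\Gamma)$ with $0\leq e_J\leq1$ which equals $1$ in the regular representation and $0$ in the trivial one.

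Split $\Omega'$ into three $\Gamma(J)$-invariant parts, according to whether $I_\omega$ misses $J$, contains $J$, or does neither. On the first part, $\Gamma(J)$ is represented trivially by~\eqref{eq:local}. On the second, we can discard a null set and assume that $\overline J$ lies in the interior of $I=I_\omega$. Then $\Gamma(J)$ preserves the fibre over $I$ and acts freely on it. Indeed, if $\alpha h\inv=n\alpha$ on $I$, then $n$ is trivial on $\alpha(I\sm J)$, whence $n=1$ and $h=1$. The points of least index in each orbit form a Borel fundamental domain, so this part carries a multiple of the regular representation of $\Gamma(J)$. Consequently
\begin{equation}\label{eq:sandwich}
\one_{\{J\se I_\omega\}}\leq\sigma_u(e_J)\leq\one_{\{J\cap I_\omega\neq\varnothing\}}.
\end{equation}

We deduce that \emph{$\cstar(\sigma_u)$ is exotic for every $u$.}

First, let $E\se\Gamma\sm\{1\}$ be finite. If $h\in\Gamma$ fixes a point $I\in X'\se\Omega'$, then $h$ agrees on $I$ with an element of $N$ that fixes the endpoints of $I$. For almost every $I$, this forces $h$ to be trivial on $I$. Thus almost every interval containing a sufficiently large compact set is moved by all $h\in E$. It follows that there is $Z\se X'$ of positive measure with $hZ\cap Z=\varnothing$ for all $h\in E$. The coefficient of a unit vector supported on $Z$ vanishes on $E$. As $E$ is arbitrary, $\sigma_u$ weakly contains $\lambda_\Gamma$.

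Secondly, $\lambda_\Gamma(e_J)=1$, whereas $\sigma_u(e_J)\neq1$ by~\eqref{eq:sandwich}. Hence $\cstar(\sigma_u)\to\cred(\Gamma)$ is not injective.

Finally, take disjoint bounded open intervals $J_1<J_2<J_3$ and consider $z=e_{J_1}(1-e_{J_2})e_{J_3}$. The sets occurring in~\eqref{eq:sandwich} for these intervals are invariant under all three groups $\Gamma(J_i)$. An interval meeting $J_1$ and $J_3$ contains $J_2$, so $\sigma_u(z)=0$. On the other hand, the base vector of $\ell^2(\Gamma/\Gamma(J_2))$ generates the representation $\lambda\otimes\one\otimes\lambda$ of $\Gamma(J_1)\times\Gamma(J_2)\times\Gamma(J_3)$, in which $z=1$. Hence $\cmax(\Gamma)\to\cstar(\sigma_u)$ is not injective.

\subsection{Compact operators}\label{sec:compact}
The next statement is the core of the proof.

\begin{prop}\label{prop:ideal}
Suppose that $u(a_4)=1$ and that $\|u(a_i)-1\|<\varepsilon$ for all $i$. Then $\sK(L^2\Omega')\otimes\cstar(u)$ is an ideal of $\cstar(\sigma_u)$.
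\end{prop}

We shall use the following case of the restricted spectral gap theorem~\cite[Cor.~C]{BISG}.

\smallskip
\emph{Let $N_0<G$ be a dense subgroup with algebraic entries, $Z\se X$ a compact set and $U$ a symmetric identity neighbourhood in $G$. Then there is a finitely supported symmetric probability measure $\nu$ on $N_0\cap U$ such that $\|\kappa(\nu)f\|\leq\frac12\|f\|$ for all $f$ in a closed subspace of finite codimension in $L^2(Z)$.}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
Write $C=\cstar(u)$ and $A=\cstar(\sigma_u)$. The action of $C_0(X)$ and the representation $\pi|_N$ define a non-degenerate representation, still denoted $\pi$, of the full crossed product $W=C_0(X)\rtimes N$. The subset $X\se\Omega$ is $N$-invariant and $c(n,I)=n$ on it. Hence $\pi=\pi_0\oplus\pi_1$ according to $\Omega=X\sqcup(\Omega\sm X)$, where
\[
\pi_0(\varphi n)=\varphi\kappa(n)\otimes u(n).
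\]

\smallskip\noindent
\emph{Step 1: $\|\pi_1(\mu)\|\leq r$.}
Suppose that an invariant Borel subset of $\Omega$ has an equivariant Borel map to a countable $N$-set $Y_0$. Then the norm of $\pi(\mu)$ on that subset is at most $\|\lambda_{Y_0}(\mu)\|$. This follows from the triangle inequality upon replacing a vector by the norms of its restrictions to the fibres.

Now $\Omega\sm X$ has two invariant parts. The first consists of the pairs $(I,Ng|_I)$ with $g\in L\sm N$. We send such a pair to $g\inv N$ and apply Proposition~\ref{prop:gap}. In the second part, the chart has a breakpoint in the interior of $I$. Taking the first breakpoint along the oriented arc gives an equivariant map to a countable subset of $\PP^1(\RR)$. There the stabilisers are amenable, so the norm is at most $\|\lambda_N(\mu)\|\leq r$.

\smallskip\noindent
\emph{Step 2: $\pi_0(W)$ contains $\sJ=\sK(L^2X)\otimes C$ as an ideal.}
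The kernel $N_0$ of $u$ contains $a_4$ and $a_1a_4a_1\inv$, which are non-commuting elliptic elements of infinite order. Its closure thus contains two distinct maximal compact subgroups of $G$ and hence equals $G$.

Choose $\varphi\in C_c(X)$ with $0\leq\varphi\leq1$ and $\varphi\xi_0=\xi_0$. Apply the quoted theorem to the support of $\varphi$ and to $U=\{g:\|\kappa(g)\xi_0-\xi_0\|<1/4\}$. The self-adjoint operator $\varphi\kappa(\nu)\varphi$ has essential norm at most $1/2$ and norm at least $3/4$. By functional calculus, the C*-algebra spanned by $C_0(X)\kappa(N_0)$ contains a non-zero compact operator. Its commutant consists of the $N_0$-invariant functions in $L^\infty(X)$, which are constant by density. Being irreducible, this algebra contains $\sK(L^2X)$. Therefore $\pi_0(W)$ contains $\sK(L^2X)\otimes1$. Multiplying by the operators $\kappa(n)\otimes u(n)$ we obtain all of $\sJ$, which is clearly an ideal.

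\smallskip\noindent
\emph{Step 3: $\pi(W)$ contains $\sJ\oplus0$.}
We need $\sJ\se\pi_0(\ker\pi_1)$. If this fails, some irreducible representation $\tau$ of $\pi_0(W)$ vanishes on the ideal $\pi_0(\ker\pi_1)$ but not on $\sJ$. Up to equivalence, $\tau|_{\sJ}=\mathrm{id}\otimes\rho$ for an irreducible representation $\rho$ of $C$. The representation of $N$ associated with $\tau\circ\pi_0$ is then $\kappa\otimes(\rho\circ u)$. Since $\tau\circ\pi_0$ factors through $\pi_1$, Step~1 gives $\|\tau\pi_0(\mu w)\|\leq r\|w\|$ for all $w\in W$. Letting $w$ run through an approximate unit, we find
\[
\big\|\big(\kappa\otimes(\rho\circ u)\big)(\mu)\big\|\leq r .
\]
However, for any unit vector $\eta$, each letter moves $\xi_0\otimes\eta$ by less than $2\varepsilon$, by~\eqref{eq:near} and the assumption on $u$. The norm thus exceeds $1-2\varepsilon=r$, a contradiction.

\smallskip\noindent
\emph{Step 4: $A$ contains $C_0(X')$.}
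Cut a bounded interval $J$ into open intervals $J_1,\dots,J_m$ of equal length. A given $I\in X'$ meets at most two of them without containing them. By~\eqref{eq:sandwich}, the operator $\frac1m\sum_i\sigma_u(e_{J_i})$ is therefore within $2/m$ of the function $I\mapsto|I\cap J|/|J|$. Hence $A$ contains all these functions.

Writing $I=[x,y]$, they extend continuously to the compact triangle $-\infty\leq x\leq y\leq+\infty$. Their common zero set is the diagonal and they separate the remaining points. By the Stone--Weierstrass theorem, the C*-algebra they generate contains $C_0(X')$.

\smallskip\noindent
\emph{Step 5: gluing.}
Let $n\in N$ and $\varphi,\psi\in C_c(X')$. Then $\varphi\pi(n)\psi=\pi(n)\chi$, where $\chi=(\varphi\circ n)\psi$ has compact support in $X'\cap n\inv X'$. Each interval in that support lies in the interior of a compact interval $I$ with $\infty\notin nI$, and $n$ agrees on $I$ with an element of $\Gamma$. A partition of unity and~\eqref{eq:local} give a finite decomposition
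\[
\varphi\pi(n)\psi=\sum_i\pi(h_i)\chi_i,\qquad h_i\in\Gamma,\ \chi_i\in C_c(X').
\]
By Step~4, every operator in $\varphi\pi(W)\psi$ thus preserves $L^2(\Omega')\otimes\sH$ and restricts to an element of $A$. Step~3 now shows that $A$ contains $\sK(L^2X')\otimes C$.

For $h\in\Gamma$ and $n\in N$, let $Z_{h,n}=\{I\in X':c(h,I)=n\}$. On this set, $\sigma_u(h)$ acts as $\kappa_\Omega(h)\otimes u(n)$. Multiplying on the left by $\sigma_u(h)$ and on the right by $\sigma_u(h')^*$, we see that $A$ contains $T\otimes C$ for every compact operator $T$ from $L^2(h'Z_{h',n'})$ to $L^2(hZ_{h,n})$. The countably many sets $hZ_{h,n}$ cover $\Omega'$, so $A$ contains $\sK(L^2\Omega')\otimes C$. This is an ideal, because the series~\eqref{eq:pi} converges in norm after multiplication on the right by $T\otimes1$ with $T$ compact.
\end{proof}

\subsection{The integral case}
We turn to the negative statement. The argument is in the spirit of central sequences, and it does not depend on whether $F$ is amenable.

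\begin{prop}\label{prop:F}
Let $F\leq\Gamma\leq\Gamma_\varnothing$ and let $\pi$ be a representation of $\Gamma$ on $\sH\neq0$ such that $\cstar(\pi)$ contains $\sK(\sH)$. Then $\pi$ annihilates a non-zero element of the group ring $\CC\Gamma$.
\end{prop}

\begin{proof}
The assumption implies that $\pi$ is irreducible. It also gives a unit vector $\xi$, a finite set $E\se\Gamma$ and a constant $M$ such that
\begin{equation}\label{eq:poincare}
\dist(T\xi,\CC\xi)\leq M\max_{g\in E}\big\|[\pi(g),T]\xi\big\|\quad\text{for all bounded operators $T$.}
\end{equation}
Indeed, take a self-adjoint $a\in\pi(\CC\Gamma)$ within $1/4$ of a rank one projection. It has a simple eigenvalue $\beta\geq3/4$, and the rest of its spectrum lies in $[-1/4,1/4]$. A corresponding unit eigenvector $\xi$ satisfies $\|[a,T]\xi\|=\|(a-\beta)T\xi\|\geq\frac12\dist(T\xi,\CC\xi)$. Note that this applies to any group.

For a non-empty open interval $J$, let $F(J)$ consist of the elements of $F$ with compact support in $J$. This group moves any point of $J$ arbitrarily close to either end, it is an increasing union of copies of the simple group $F'$, and it contains a copy of $F$; see~\cite[\S4]{CFP}. As $F$ is finitely generated and not residually finite, it is not linear. Hence all finite-dimensional representations of $F(J)$ are trivial. The same is then true of
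\[
\Lambda(J)=\big\langle\, g\,F(g\inv J)\,g\inv : g\in\Gamma\,\big\rangle .
\]
The elements of $\Lambda(J)$ have compact support in $J$, we have $g\Lambda(J)g\inv=\Lambda(gJ)$, and $J\mapsto\Lambda(J)$ respects inclusions and increasing unions.

Let $p(J)$ be the projection onto the $\Lambda(J)$-fixed vectors. We claim that
\begin{equation}\label{eq:union}
p(J)\,p(J')=p(J\cup J')\quad\text{if $J\cap J'\neq\varnothing$.}
\end{equation}
This is clear for nested intervals. Otherwise, upon taking adjoints, we may assume $J=(x,y)$ and $J'=(x',y')$ with $x<x'<y<y'$. Let $\eta$ be fixed by $\Lambda(J')$ and choose $h_n\in F(J)$ with $h_nx'\to x$. As $\pi(h_n)\eta$ is fixed by $\Lambda(h_nJ')$, any weak accumulation point $\eta'$ of this sequence is fixed by $\Lambda(J\cup J')$. Moreover $p(J)\eta=p(J)\eta'=\eta'$. This proves~\eqref{eq:union}.

Since the groups attached to disjoint intervals commute, it follows that all the $p(J)$ commute. By compactness, \eqref{eq:union} also gives $\prod_ip(J_i)\leq p(J)$ whenever the intervals $J_i$ cover $J$. If $U$ is an open set with finitely many components, let $p(U)$ be the product of the corresponding projections. For $x\in[-\infty,+\infty]$, define
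\[
q_x=\sup\big\{\,p\big((-\infty,x)\sm Z\big) : Z\se\RR\text{ finite}\,\big\}.
\]
These projections decrease from $q_{-\infty}=1$ and satisfy $\pi(g)q_x\pi(g)^*=q_{gx}$. For $x<y$ we have $q_x\,p((x,y))\leq q_y$, that is,
\begin{equation}\label{eq:jump}
(q_x-q_y)\,p\big((x,y)\big)=0.
\end{equation}

Suppose that $q_{+\infty}\neq0$. Then for some $n$, the supremum of $p(\RR\sm Z)$ over $|Z|\leq n$ is non-zero. It is invariant and hence equals $1$. Choose disjoint intervals $J_0,\dots,J_n$ and non-trivial elements $g_i\in\Lambda(J_i)$. Each such $Z$ misses some $J_i$, so $\pi$ annihilates the non-zero element $\prod_i(1-g_i)$ of $\CC\Gamma$, as desired. We now assume $q_{+\infty}=0$ and seek a contradiction.

\smallskip\noindent
\emph{Case 1: the map $x\mapsto q_x$ is strongly continuous on $[-\infty,+\infty]$.}
Then $P((x,y])=q_x-q_y$ defines a spectral measure on $\RR$ without atoms, and $\pi(g)P(Z)\pi(g)^*=P(gZ)$. Let $\nu=\langle P(\cdot)\xi,\xi\rangle$.

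The orbit relation of $\PSL_2(\ZZ)$ on $\PP^1(\RR)$ is hyperfinite~\cite[\S1.4]{JKL}. Hence that of $\Gamma$ on $\RR$ is an increasing union of Borel equivalence relations $\mathscr R_n$ with finite classes. As $\nu$ has no atoms, there are $\mathscr R_n$-invariant Borel sets $Z_n$ with $\nu(Z_n)=1/2$. For every $g\in\Gamma$,
\[
\big\|[\pi(g),P(Z_n)]\xi\big\|^2=\nu(Z_n\triangle g\inv Z_n)\leq\nu\{x:(x,gx)\notin\mathscr R_n\}\longrightarrow0 .
\]
But $\dist(P(Z_n)\xi,\CC\xi)=1/2$, which contradicts~\eqref{eq:poincare}.

\smallskip\noindent
\emph{Case 2: this map has a non-zero jump $q$ on one side of some $x\in[-\infty,+\infty]$.}
The one-sided jumps are pairwise orthogonal projections permuted by $\Gamma$. Thus the stabiliser $\Gamma_x$ preserves $q\sH$, while $q\pi(g)q=0$ for $g\notin\Gamma_x$. It follows that the C*-algebra generated by $\Gamma_x$ on $q\sH$ contains $\sK(q\sH)$. From now on we work on $q\sH$, and we choose new $\xi\in q\sH$, $E\se\Gamma_x$ and $M$ satisfying~\eqref{eq:poincare} there.

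Call an open interval $J$ \emph{adjacent} if it has $x$ as an endpoint and lies on the side of the jump. Then $\Lambda(J)<\Gamma_x$, and $p(J)q=0$ by~\eqref{eq:jump}. It suffices to find an adjacent $J$ with $p(J)\xi\neq0$.

The germs of $\Gamma_x$ on that side of $x$ form a subgroup of a point stabiliser of $\PSL_2(\ZZ)$, so this group of germs is trivial or infinite cyclic. If it is trivial, then $E$ commutes with $\Lambda(J)$ for a small adjacent $J$. By~\eqref{eq:poincare}, the group $\Lambda(J)$ preserves $\CC\xi$, hence fixes $\xi$, and we are done.

Otherwise, choose $t\in\Gamma_x$ whose germ is a generator and moves points towards $x$. Take $J$ adjacent and so small that $t$ moves every point of $J$ strictly towards $x$ and each $g\in E$ agrees on $J$ with a power $t^{d(g)}$. Put $d=\max_{g\in E}|d(g)|$. Let $I\se J$ be an open interval whose translates $t^nI$, $n\geq0$, are pairwise disjoint. We claim that
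\begin{equation}\label{eq:sum}
\sum_{n\geq0}\big\|\big(1-p(t^nI)\big)\xi\big\|^2\leq(2dM)^2 .
\end{equation}

Let $\mathscr M$ be the von Neumann algebra generated by $\Lambda(I)$ on $(1-p(I))q\sH$; we may assume this space non-zero. It has no summand of finite type~I, since $\Lambda(I)$ would act trivially on such a summand. Thus $\mathscr M$ contains a unital copy of $\mathrm M_m(\CC)$ for every $m$. Let $z$ be a Haar-distributed unitary in this copy, extended by zero to $q\sH$. Put $z_n=\pi(t)^nz\pi(t)^{-n}$ for $n\in\ZZ$, and $T=z_0+\dots+z_\ell$.

For $g\in E$ and $n\geq0$, the element $t^{-d(g)}g$ commutes with $\Lambda(t^nI)$, so $\pi(g)z_n\pi(g)^*=z_{n+d(g)}$. Hence $\|[\pi(g),T]\|\leq2d$, and~\eqref{eq:poincare} gives
\[
\|T\xi\|^2-|\langle T\xi,\xi\rangle|^2\leq(2dM)^2 .
\]
We average this inequality over $z$. The diagonal terms are $z_n^*z_n=1-p(t^nI)$. For distinct $n,n'\geq0$, the operators $z_n$ and $z_{n'}$ lie in commuting copies of $\mathrm M_m(\CC)$. The average of $z^*\otimes z$ is $1/m$ times the flip, so the average of $z_n^*z_{n'}$ has norm at most $1/m$. By Schur orthogonality, the average of $|\langle z_n\xi,\xi\rangle|^2$ is also at most $1/m$. Letting $m\to\infty$ and then $\ell\to\infty$ proves~\eqref{eq:sum}.

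Finally, pick $y\in J$ and cover the compact interval between $y$ and $ty$ by finitely many such intervals $I$. Their translates $t^nI$ with $n\geq n_0$ cover an adjacent interval $J'$. For large $n_0$, the sum of $\|(1-p(t^nI))\xi\|^2$ over all these translates is less than one, by~\eqref{eq:sum}. The product of the commuting projections $p(t^nI)$ therefore does not annihilate $\xi$. This product is at most $p(J')$, so $p(J')\xi\neq0$.
\end{proof}

\subsection{End of proof}
Let $\Gamma$ be as at the beginning of this section, and represent $B\neq0$ faithfully and non-degenerately on $\sH_0$. Choose self-adjoint contractions $b_n$ generating $B$, and let $e_{mn}$ be the matrix units of $\sK$. On $\sH=\sH_0\otimes\ell^2(\NN)$, consider the self-adjoint operators
\begin{gather*}
y_1=\sum_n2^{-n}\,1\otimes e_{nn},\qquad y_2=\sum_n2^{-n}\,1\otimes(e_{n,n+1}+e_{n+1,n}),\\
y_3=\sum_n2^{-n}\,b_n\otimes e_{nn}.
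\end{gather*}
The first two generate $1\otimes\sK$. Hence the unital C*-algebra $C$ generated by all three contains $B\otimes\sK$ as an ideal. Define $u(a_l)=\exp(\mathrm i\delta y_l)$ for $l\leq3$, and $u(a_4)=1$. For small $\delta>0$, we have $\cstar(u)=C$ and Proposition~\ref{prop:ideal} applies.

The algebra $A_B=\cstar(\sigma_u)$ is exotic by Section~\ref{sec:exotic}. It has the ideal $\sK(L^2\Omega')\otimes B\otimes\sK\cong B\otimes\sK$, which is essential because it acts non-degenerately.

A representation of $A_B$ which does not vanish on this ideal has a non-zero subrepresentation on which $\sK(L^2\Omega')\otimes C$ acts as $\mathrm{id}\otimes\rho$, for a unital representation $\rho$ of $C$. By~\eqref{eq:pi}, the group $\Gamma$ acts there through $\sigma_{\rho\circ u}$. By Section~\ref{sec:exotic}, the given representation thus weakly contains $\lambda_\Gamma$ and is not weakly contained in it. It is not faithful on $\cmax(\Gamma)$ since it factors through $A_B$. Hence it generates an exotic algebra.

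For the second part of the Theorem, let $F\leq\Gamma\leq\Gamma_\varnothing$. An exotic algebra with an essential ideal isomorphic to $\sK$ would act faithfully on $\ell^2(\NN)$ with image containing $\sK$. It would also contain $\CC\Gamma$, since it maps onto $\cred(\Gamma)$. Proposition~\ref{prop:F} rules this out.

\medskip
We still have to check local containment for the examples of the Addendum; the groups $\Gamma_S$ with $S\neq\varnothing$ fall under~(a).

(a) If $\alpha\in R\sm\ZZ$ is algebraic, then $\ZZ[\alpha]$ is dense in $\RR$ and thus $\Delta=\PSL_2(\ZZ[\alpha])$ is dense in $G$. Local containment is known from~\cite{Mon13, GM}, and we recall the argument in the form given in~\cite{Mon23}. If $g\in\Delta$ is affine, it already belongs to the group. Otherwise $I$ lies in one of the two half-lines bounded by the pole of $g$, and $g(x)-x$ tends to the same infinite limit at both ends of this half-line. For a suitable $n\in\ZZ$, the equation $g(x)=x+n$ thus has a solution in the half-line on each side of $I$. Beyond these two points, replace $g$ by $x\mapsto x+n$.

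(b) The Lodha--Moore group $\Gamma$ is generated by $F$ and the map equal to $2x/(1+x)$ on $[0,1]$ and to the identity elsewhere~\cite{LM}. Consider arcs with endpoints in $\PP^1(\QQ)$. Any two of them are related by a piecewise-$\PSL_2(\ZZ)$ homeomorphism with rational breakpoints. Call a homeomorphism between two such arcs \emph{admissible} if, after identifying both arcs with $[0,1]$ in this way and extending by the identity, it lies in $\Gamma$. Since $F<\Gamma$, this does not depend on the identifications, and $[0,1]$ can be replaced by any compact rational interval. Thus admissible maps are closed under composition, inversion and concatenation.

Conjugating the additional generator by $x\mapsto x/(1-x)$ shows that $f(x)=2x$ is admissible on $[0,\infty]$. Consider next a Farey arc $\gamma[0,\infty]$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ)$. If $c$ is even, then $f\gamma f\inv\in\PSL_2(\ZZ)$; if $d$ is even, then $f\gamma f\in\PSL_2(\ZZ)$. In both cases $f$ is admissible on the arc. If $c$ and $d$ are odd, the mediant $\gamma(1)$ cuts the arc into two Farey arcs of the preceding kinds. Every rational arc is a finite concatenation of Farey arcs. Hence all elements of $\langle f,\PSL_2(\ZZ)\rangle$ are admissible on all rational arcs, and this group contains $\Delta=\PSL_2(\ZZ[1/2])$.

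Given $g\in\Delta$ and $I$ with $\infty\notin gI$, we may enlarge $I$ slightly so that it has rational endpoints. Choose $h\in F$ with $hI=gI$. Then $h\inv g|_I$, extended by the identity, lies in $\Gamma$. Thus $\Gamma$ locally contains $\Delta$.

\medskip
It remains to deduce the Corollary. If $B$ is simple, then $B\otimes\sK$ is the smallest non-zero ideal of $A_B$, and any of its irreducible representations extends to a faithful irreducible representation of $A_B$. A Morita equivalence between two such algebras restricts to one between their smallest ideals. For a non-empty set $T$ of primes, take for $B$ the UHF algebra with $K_0(B)=\ZZ[1/T]$ and unit class $1$. These groups are pairwise non-isomorphic, which proves~(i).

Statement~(ii) holds because the spectrum and the primitive spectrum of an ideal of a quotient are locally closed subspaces, and neither is changed by tensoring with $\sK$.

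For~(iii), let $B=\bigotimes_{n\in\NN}\sK^+$, where $\sK^+$ is the unitisation of $\sK$. Each $T\se\NN$ defines a primitive quotient $B_T=\bigotimes_{n\in T}\sK^+$. For an element of a finite tensor product, its norm in $B_T$ increases with $T$ and depends on finitely many coordinates only. A non-zero compact operator in the $n$th factor survives in $B_T$ exactly when $n\in T$. Hence $\prim(B)$ contains the power set of $\NN$ with the topology generated by the sets $\{T:n\in T\}$. A $T_0$-space with a countable base $(U_n)$ embeds in the latter by $x\mapsto\{n:x\in U_n\}$.\qed

\section{Comments}
The factor $\sK$ cannot be omitted from the Theorem: a unital essential ideal is the whole algebra, and an exotic algebra is never simple. Note also that the ideal $B\otimes\sK$ lies in the kernel of $A_B\to\cred(\Gamma)$, by the statement on representations. All this variety is thus invisible in the reduced algebra, which for $\Gamma_S$ with $S\neq\varnothing$ is simple by a theorem of Le~Boudec and Matte~Bon~\cite{LBMB}.

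\medskip
Particular choices give further information on the groups covered by the first part of the Addendum. If $u$ is the trivial character, we obtain a non-singular action on $\Omega'$ whose Koopman representation is irreducible and generates an exotic algebra containing the compact operators. Taking $B$ non-exact shows that $\cmax(\Gamma)$ is not exact, since exactness passes to quotients and to subalgebras. Finally, let $\mathscr M\neq0$ be a properly infinite von Neumann algebra with separable predual, and let $B$ be a separable weakly dense subalgebra. Since $\mathscr M\mathbin{\overline\otimes}\mathscr B(\ell^2)\cong\mathscr M$, some representation of $\Gamma$ with exotic C*-algebra generates $\mathscr M$.

\medskip
A recent preprint~\cite{Ope} establishes that $F$ is non-amenable. Given this, $F$ and $\Gamma_\varnothing$ do have exotic algebras, for instance $\cstar(\lambda_\Gamma\oplus\one)$, by the observation of Echterhoff and Quigg recalled in~\cite{GM}. The Theorem therefore separates these two groups from the other $\Gamma_S$ by an intrinsic property finer than amenability. This complements the relative amenability gaps of~\cite{Mon23}.

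\medskip
Two questions are not settled here. For rings $R$ of real algebraic numbers, the Addendum shows that the conclusion of the Theorem holds exactly when $R\neq\ZZ$. We do not know what happens for $R=\ZZ[\alpha]$ with $\alpha$ transcendental, where the theorem of~\cite{BISG} does not apply. Secondly, our representations differ from those of~\cite{GM}, and we do not decide whether the particular algebras $\cstar(\lambda_{\Gamma_S/\Gamma_T})$ are pairwise non-isomorphic as abstract C*-algebras.

\end{document}
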